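# A logarithmic criterion for finite monodromy of ℓ-adic sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas-León showed that finiteness of the monodromy of a pure lisse sheaf of rank $r$ and complexity $C$ can be tested at points of explicitly bounded degree. His bounds are at least exponential in $r^2$ and depend on the trace field. We show that it suffices to test Frobenius eigenvalues up to degree $O(\log C)$, or Frobenius traces up to degree $O(r\log C)$. Both bounds are explicit and independent of the trace field, and the first has the optimal order of magnitude.

## 1. Introduction

Let $X$ be a smooth, geometrically connected, quasi-projective variety of dimension $d\ge1$ over a field $\mathbb F_q$ of characteristic $p$. Put $\bar X=X\otimes\overline{\mathbb F}_q$ and fix a prime $\ell\ne p$.

Let $\mathcal F$ be a geometrically irreducible lisse $\overline{\mathbb Q}_\ell$-sheaf on $X$ of rank $r\geq 2$. We assume that $\mathcal F$ is pure of weight $0$: its Frobenius eigenvalues are algebraic numbers, all of whose complex absolute values are $1$. Write $G_{\rm geom}\subset G_{\rm arith}$ for its monodromy groups. We normalise $|p|_p=1/p$ and put $\log_q^+=\max(0,\log_q)$.

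### 1.1 Previous results

Suppose that $\det\mathcal F$ has finite order. *Katz's criterion* ([Ka2, 8.14], [KRT, Prop. 2.1]) says that the following are equivalent:

- $G_{\rm geom}$ is finite;
- $G_{\rm arith}$ is finite;
- all Frobenius traces are algebraic integers;
- all Frobenius eigenvalues are roots of unity.

Rojas-León [RL] made this effective. Let $u:X\hookrightarrow\mathbb P^n$ be an embedding, and let $C$ bound Sawin's complexity $c_u(\mathcal F)$ [SFFK]. Let $E$ be a number field containing the Frobenius traces, and put
$$M=\operatorname{lcm}\{k:[E(\zeta_k):E]\le r\},\qquad R_0=\sum_{\substack{0\le i<r\\ i\text{ even}}}\binom{r+M-i-1}{M}\binom{M-1}{i}.$$
He proved that it suffices to test the eigenvalues on $X(\mathbb F_{q^m})$ for
$$m\le 2R_0+\big\lfloor 2\log_q^+\big(2A_n(A_n^{M-1}C^M+r\,c_u(X))^2\big)\big\rfloor ,$$
where $A_n$ is the constant recalled in (F3) below. For a curve his bound is
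$$m\le 2R_0+\big\lfloor2\log_q^+\big(2R_0^2(b_1+e)\big)\big\rfloor .$$
Here $b_1=h^1_c(\bar X,\overline{\mathbb Q}_\ell)$, and $e$ is the sum, over the geometric points at infinity, of the largest break of $\mathcal F$. His bounds for the trace test are at least $r$ times as large.

To my knowledge these are the best general bounds in the literature. Since $M\ge\operatorname{lcm}(1,\dots,r+1)\ge2^r$, they exceed $(2^r/r)^{r-1}$ even for $E=\mathbb Q$, and they are unbounded as $E$ varies.

### 1.2 New results

Put
$$D(r)=\min(10r^2,10^4),\qquad S(r)=\binom{D(r)+r^2-1}{D(r)}\le r^{20000}.$$
Let $H$ be either of the following two numbers.

**(a)** $H=(A_nC)^{18D(r)}$, where $c_u(\mathcal F)\le C$.

**(b)** $H=35(r-1)S(r)B$, where $B$ is any number such that
$$\sum_{0<i<2d}h^i_c(\bar X,\mathcal G)\le B\operatorname{rank}\mathcal G$$
for every lisse sheaf $\mathcal G$ on $\bar X$ defined by an algebraic representation of $G_{\rm geom}$.

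For a curve one can take $B=b_1+e$. This follows from the Grothendieck–Ogg–Shafarevich formula, since at each point the breaks of $\mathcal G$ are at most the largest break of $\mathcal F$.

Define
$$N_2=\lfloor2\log_q^+H\rfloor+\lfloor2\log_3r\rfloor,\qquad
N_1=\begin{cases}rN_2&\text{if }p>r,\\ (r+\lfloor400\log r\rfloor)N_2&\text{if }p\le r.\end{cases}$$

**Theorem A.** *If $G_{\rm geom}$ is infinite, there are $m\le N_2$, a point $x\in X(\mathbb F_{q^m})$, an eigenvalue $\alpha$ of $\mathrm{Frob}_x$ on $\mathcal F$, and an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$ such that $|\alpha|_p\ge\exp(1/400)$.*

**Theorem B.** *Suppose that $\det\mathcal F$ has finite order. The following are equivalent.*

1. *$G_{\rm geom}$ is finite.*
2. *$G_{\rm arith}$ is finite.*
3. *For all $m\le N_1$ and $x\in X(\mathbb F_{q^m})$, the trace of $\mathrm{Frob}_x$ is an algebraic integer.*
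4. *For all $m\le N_2$ and $x\in X(\mathbb F_{q^m})$, the eigenvalues of $\mathrm{Frob}_x$ are roots of unity.*

*In (3) it suffices to check integrality at the places above $p$.*

The trace field does not appear. In every dimension we may take
$$N_2\le 360000\log_q(A_nC)+2\log_3r .$$
Since $r\le C$, this gives $N_2=O(\log (A_nC))$ and $N_1=O(r\log (A_nC))$, with absolute constants. For curves we may take
$$N_2\le2\log_q^+(b_1+e)+O(\log r).$$
If $X$ is the complement of a divisor in a smooth proper variety, [HT, Thm. 1.1] bounds $B$ by a polynomial of degree $d$ in the logarithmic conductor $\mathrm{lc}(\mathcal F)$. The polynomial depends only on the compactification. Then (b) gives $N_2\le 2d\log_q(1+\mathrm{lc}(\mathcal F))+O(\log r)+O_X(1)$.

The first examples in [RL, §4] have $X=\mathbb A^1_{\mathbb F_2}$ and $r=2,3,4$. Taking $B=1+1/r$, the bounds for the eigenvalue test compare as follows.

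| $r$ | 2 | 3 | 4 |
|---|---|---|---|
| [RL] | 40 | 319 | 2304402 |
| Theorem B | 39 | 89 | 157 |

The logarithm cannot be improved.

**Theorem C.** *Let $p\ge11$ with $p\equiv2\pmod 3$, let $q$ be a power of $p$, and let $N\ge1$. There is a sheaf $\mathcal F$ of rank $2$ on $\mathbb A^1_{\mathbb F_q}$, pure of weight $0$, with determinant of finite order and $G_{\rm geom}=\mathrm{SL}_2$, such that:*

- *$b_1+e\le3q^N$, and $c_u(\mathcal F)\le6q^N$ for the standard embedding in $\mathbb P^1$;*
- *all Frobenius eigenvalues on $\mathbb A^1(\mathbb F_{q^m})$, $m\le N$, are roots of unity.*

So $N_2$ has the optimal order as a function of $C$. On curves, the coefficient $2$ of $\log_q(b_1+e)$ is within a factor $2$ of the best possible.

I do not know whether $N_1$ has the optimal order; see §6. The absolute constants are not optimised, and when both $r$ and $[E:\mathbb Q]$ are very small, some of the bounds in [RL] are smaller than ours.

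### 1.3 Method

We attach to a simple factor of $G_{\rm geom}$ its smallest representation, with character $\chi$. We construct a polynomial $f$ of absolutely bounded degree such that $f(0)=0$, $f\ge\log$, and $f(|\chi|^2)$ has negative Haar mean. Deligne's equidistribution method transfers this negativity to Frobenius elements over a small field, for all complex embeddings at once. The product formula then forces a denominator.

Averaging over Galois conjugates in this way goes back to Burnside's theorem on zeros of characters, and to the auxiliary functions of Smyth and Serre for totally positive algebraic integers. The integration by parts in Lemma 2 is adapted from Stein's method for Laplace eigenfunctions and characters, due to E. Meckes [Me] and Fulman [Fu]. Lemma 6 is a $p$-adic inequality of Turán's type.

### 1.4 Results used

**(F1)** [De1, 1.3.4, 1.3.9, 3.3.4]. The group $G_{\rm geom}^\circ$ is semisimple, and some constant twist of $\mathcal F$ has determinant of finite order. For a sheaf pure of weight $0$, the group $H^i_c$ has weights $\le i$.

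**(F2)** [La, VII.6–7], with [De2, 1.5–1.9]; see also [Dr, §1.2]. The Frobenius eigenvalues of an irreducible lisse sheaf on $X$ with determinant of finite order are units at all finite places not above $p$. By twisting, the same holds for the *ratios* of the eigenvalues of $\mathrm{Frob}_x$ on $\mathcal F$, with no hypothesis on $\det\mathcal F$.

**(F3)** [SFFK, §§3, 5, 6, 8]. The complexity $c_u(\mathcal G)$ is the largest sum of Betti numbers of $u_!\mathcal G$ on a generic linear subspace of $\mathbb P^n$. For lisse $\mathcal G$ it bounds both the rank and $\sum_ih^i_c(\bar X,\mathcal G)$. There is an explicit $A_n$, which we take $\ge251$, such that
$$c_u(\mathcal G\otimes\mathcal G'),\ \ c_u(\mathcal G\otimes\mathcal G'^\vee)\ \le\ A_n\,c_u(\mathcal G)\,c_u(\mathcal G')$$
for lisse $\mathcal G,\mathcal G'$. The second inequality is the tensor product bound on $\mathbb P^n$, applied to $u_!\mathcal G$ and the Verdier dual of $u_!\mathcal G'$; duality on $\mathbb P^n$ preserves complexity. An admissible value of size $O(13^n(n+2)!)$ is recorded in [RL, §2].

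## 2. An auxiliary polynomial

Let $\mathfrak h$ be a simple complex Lie algebra. Let $W$ be a nontrivial irreducible representation of the smallest dimension $w$. The classical cases are the standard representations of $\mathfrak{sl}_w$ ($w\ge2$), $\mathfrak{sp}_w$ ($w\ge4$) and $\mathfrak{so}_w$ ($w\ge7$).

Let $G_W$ be the normaliser of $\mathfrak h$ in $\mathrm{PGL}(W)$. By Schur's lemma it is the stabiliser in $\operatorname{Aut}\mathfrak h$ of the isomorphism class of $W$. It is the connected adjoint group, except that $G_W=\mathrm{PO}_w$ for $\mathfrak{so}_w$ with $w$ even.

In that case put $K=\mathrm O(w)$. Otherwise let $K\subset\mathrm U(W)$ be the connected compact group with complexified Lie algebra $\mathfrak h$. The image of $K$ is Zariski dense in $G_W$, and the components of the two groups correspond bijectively.

Let $\chi$ be the character of $K$ on $W$. Then $y=|\chi|^2$ is the character of $\operatorname{End}W$.

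**Proposition 1.** *There is a real polynomial $f=f_0+f_1$, depending only on the type of $\mathfrak h$, such that:*

1. *$f(0)=0$, and $f(t)\ge\log t$ for all $t>0$;*
2. *the mean of $f(y)$ on each component of $K$ is at most $-1/25$;*
3. *$f_0$ is a cubic, and the absolute values of its coefficients have sum at most $4$;*
4. *$\deg f_1\le D(w)$ and $\|f_1(y)\|_{L^2(K)}\le0.65$, for the Haar probability measure.*

In the rest of this section, $\int$ denotes the mean over a fixed component of $K$. We have $\int y=1$.

### 2.1 Small values of the character

Give $K$ the bi-invariant metric whose Laplacian satisfies $\Delta\chi=-\chi$. Put
$$\Gamma=|\nabla\operatorname{Re}\chi|^2+|\nabla\operatorname{Im}\chi|^2 .$$
Then $\Delta y=2\Gamma-2y$, and $|\nabla y|^2\le4y\Gamma$ by Cauchy–Schwarz.

**Lemma 2.** *For every $\varepsilon>0$ we have $\int\Gamma\,\mathbf 1_{|\chi|\le\varepsilon}\le\varepsilon$.*

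*Proof.* Apply Green's formula to $y$ and the Lipschitz function $\varphi=\min(1,\varepsilon y^{-1/2})$:
$$2\int\varphi\,(\Gamma-y)=-\int\langle\nabla\varphi,\nabla y\rangle=\int\frac{\varepsilon}{2}y^{-3/2}|\nabla y|^2\,\mathbf 1_{y>\varepsilon^2}\le2\int\varphi\,\Gamma\,\mathbf 1_{y>\varepsilon^2}.$$
Hence $\int\Gamma\,\mathbf 1_{y\le\varepsilon^2}\le\int\varphi y\le\varepsilon\int\sqrt y\le\varepsilon$. ∎

Let $c_U$ be the Casimir eigenvalue on an irreducible representation $U$, normalised to be $1$ on the adjoint representation. Write $[U]$ for the character of $U$. Then $\Delta[U]=-(c_U/c_W)[U]$, so
$$\Gamma=y+\tfrac12\Delta y=\sum_{U\subset\operatorname{End}W}\Big(1-\frac{c_U}{2c_W}\Big)[U].$$

Table 1 lists the standard decompositions and Casimir eigenvalues (see [FH], [MP]), the resulting $\Gamma$, and the moments $m_j=\int y^j$. Representations of exceptional groups are named by their dimensions. As a check, each formula for $\Gamma$ vanishes at the identity.

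**Table 1.**

| $\mathfrak h$, $w$ | $c_W$ | nontrivial $U$, with $(c_U)$ | $\Gamma$ | $m_2$ | $m_3$ |
|---|---|---|---|---|---|
| $\mathfrak{sl}_w$ | $\frac{w^2-1}{2w^2}$ | $\mathrm{ad}\,(1)$ | $1-\frac{y-1}{w^2-1}$ | 2 | $\le6$ |
| $\mathfrak{sp}_w$ | $\frac{w+1}{2w+4}$ | $S^2(1),\ \Lambda^2_0(\frac w{w+2})$ | $1+\frac{[\Lambda_0^2]-[S^2]}{w+1}$ | 3 | $\le15$ |
| $\mathfrak{so}_w$ | $\frac{w-1}{2w-4}$ | $\Lambda^2(1),\ S^2_0(\frac w{w-2})$ | $1+\frac{[\Lambda^2]-[S_0^2]}{w-1}$ | 3 | 15 |
| $G_2$, 7 | $\frac12$ | $7(\frac12),\ 14(1),\ 27(\frac76)$ | $1+\frac\chi2-\frac{[27]}6$ | 4 | 35 |
| $F_4$, 26 | $\frac23$ | $26(\frac23),\ 52(1),\ 273(\frac43),\ 324(\frac{13}9)$ | $1+\frac\chi2+\frac{[52]}4-\frac{[324]}{12}$ | 5 | 70 |
| $E_6$, 27 | $\frac{13}{18}$ | $78(1),\ 650(\frac32)$ | $1+\frac{4[78]}{13}-\frac{[650]}{26}$ | 3 | 20 |
| $E_7$, 56 | $\frac{19}{24}$ | $133(1),\ 1463(\frac53),\ 1539(\frac{14}9)$ | $1+\frac{7[133]}{19}-\frac{[1463]}{19}+\frac{[1539]}{57}$ | 4 | 35 |
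| $E_8$, 248 | $1$ | $248(1),\ 3875(\frac85),\ 27000(\frac{31}{15}),\ 30380(2)$ | $1+\frac\chi2+\frac{[3875]}5-\frac{[27000]}{30}$ | 5 | 79 |

In each row the constituents are irreducible and pairwise non-isomorphic for $K^\circ$. So their characters are orthonormal on each component, which gives $m_2$.

In the classical cases the values of $m_3$ come from classical invariant theory. For $\mathrm O(w)$ with $w\ge8$, the two components have the same $m_3$, because $\det$ does not occur in $W^{\otimes6}$. In the exceptional cases, $m_3$ is the sum of the squares of the multiplicities in $W^{\otimes3}$:

- $G_2$: $1+4\cdot7+2\cdot14+3\cdot27+2\cdot64+77$.
- $F_4$: $1+5\cdot26+2\cdot52+4\cdot273+3\cdot324+3\cdot1053+1274+2652+2\cdot4096$.
- $E_6$: $1+2\cdot78+3\cdot650+2925+3003+2\cdot5824$.
- $E_7$: $4\cdot56+2\cdot912+3\cdot6480+24320+27664+2\cdot51072$.
- $E_8$: $1+5\cdot248+3\cdot3875+3\cdot27000+4\cdot30380+2\cdot147250+3\cdot779247+1763125+2450240+2\cdot4096000$.

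Write
$$\Gamma=1+b\chi+R,$$
with $b=1/2$ for $G_2,F_4,E_8$ and $b=0$ otherwise. Then $R$ is real and $\int R=0$. The variance $\nu=\int R^2$ is read off from Table 1 and is bounded in Table 2 below.

### 2.2 A polynomial concentrated at zero

Put $D=D(w)$, $k=D+1$, $L=\min(w,300)$ and $\eta=L/k$. The integer $k$ is odd. With $T_k$ the Chebyshev polynomial, define
$$P(t)=\left(\frac{T_k(\sqrt t/L)}{k\sqrt t/L}\right)^2 .$$
This is a polynomial of degree $D$ in $t$, nonnegative for $t\geq0$, with $P(0)=1$. Since $|T_k(\sin\theta)|=|\sin k\theta|$, we have
$$P(t)\le\min(1,\eta^2/t)\qquad(0\le t\le L^2).\tag{1}$$

The region $y>L^2$ is negligible:
$$\int P(y)^i\,\mathbf 1_{y>L^2}<10^{-7}\qquad(i=1,2).\tag{2}$$
Indeed, this region is empty if $w\le300$. If $w>300$, then $K$ is classical, $L=300$ and $D=10^4$. The first fundamental theorem of invariant theory gives $\int y^j\le2(2j-1)!!\le2j^j$, where the factor $2$ allows for two components. Also $T_k(s)\le2^{k-1}s^k$ for $s\ge1$, so $P(t)\le k^{-2}(4t/L^2)^D$ for $t\ge L^2$. The integral in (2) is therefore at most
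$$2k^{-2i}(4iD/L^2)^{iD}\le2k^{-2}<10^{-7}.$$

Put $P_0=P(y)\mathbf 1_{y\le L^2}$ and $a=\int P_0$. By (1) and Lemma 2,
$$\int\Gamma P_0\le\int_0^1\Big(\int\Gamma\,\mathbf 1_{|\chi|\le\eta/\sqrt s}\Big)\,ds\le2\eta .$$
By (1) we also have $0\le P_0\le1$ and $|\chi|P_0\le\eta$. Now
$$a=\int\Gamma P_0-b\int\chi P_0-\int R\,(P_0-a),$$
so Cauchy–Schwarz gives
$$a-\sqrt{\nu a(1-a)}\le(2+b)\eta .\tag{3}$$
The left side is convex in $a$ and vanishes at $0$. Hence $a\le a^*$ for any $a^*\in(0,1)$ at which (3) fails. Substitution verifies the values $a^*$ in Table 2 for every row except the first.

For $\mathfrak{sl}_w$ we use $\Gamma\ge1-y/3$ and $yP_0\le\eta^2$ instead. These give $a\le2\eta+\eta^2/3<0.1$.

### 2.3 A cubic above the logarithm

By Taylor's formula, the function
$$g(z)=\frac{z-1-\log z}{(z-1)^2}=\int_0^1\frac{(1-s)\,ds}{(1+s(z-1))^2}$$
is convex on $(0,\infty)$. Its tangent lines at $z=10$ and $z=20$ are
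$$0.15531\ldots-(0.007263\ldots)z\qquad\text{and}\qquad0.08503\ldots-(0.002035\ldots)z.$$
Set
$$(\lambda,u_0,u_1)=\begin{cases}(3/2,\ 0.155,\ 0.0073)&\text{for classical }\mathfrak h,\\(5/4,\ 0.085,\ 0.00204)&\text{for exceptional }\mathfrak h.\end{cases}$$
In both cases $g(z)\ge u_0-u_1z$ for all $z>0$. Therefore the cubic
$$f_0(t)=-\log\lambda+(\lambda t-1)-(\lambda t-1)^2(u_0-u_1\lambda t)$$
satisfies $f_0(t)\ge\log t$ for all $t>0$.

Put $J=-f_0(0)=1+\log\lambda+u_0$. Then $J<1.561$ in the classical cases and $J<1.309$ in the exceptional cases. The absolute values of the coefficients of $f_0$ have sum
$$J+(1+2u_0+u_1)\lambda+(u_0+2u_1)\lambda^2+u_1\lambda^3<4 .$$
Finally,
$$I:=\int f_0(y)=\lambda-1-\log\lambda-u_0(\lambda^2m_2-2\lambda+1)+u_1(\lambda^3m_3-2\lambda^2m_2+\lambda).$$

**Table 2.** The entries for $\eta$, $\nu$, $I$ and $I+Ja^*$ are upper bounds.

| $\mathfrak h$ | $\eta$ | $b$ | $\nu$ | $a^*$ | $I$ | $I+Ja^*$ |
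|---|---|---|---|---|---|---|
| $\mathfrak{sl}_w$ | $2/41$ | 0 | not used | 0.1 | $-0.199$ | $-0.042$ |
| $\mathfrak{sp}_w,\ \mathfrak{so}_w$ | $0.03$ | 0 | $2/25$ | 0.17 | $-0.359$ | $-0.09$ |
| $G_2$ | $1/70$ | $1/2$ | $1/36$ | 0.1 | $-0.260$ | $-0.12$ |
| $F_4$ | $1/260$ | $1/2$ | $5/72$ | 0.1 | $-0.260$ | $-0.12$ |
| $E_6$ | $1/270$ | 0 | $5/52$ | 0.105 | $-0.180$ | $-0.042$ |
| $E_7$ | $0.0056$ | 0 | $451/3249$ | 0.15 | $-0.260$ | $-0.06$ |
| $E_8$ | $0.0248$ | $1/2$ | $37/900$ | 0.135 | $-0.224$ | $-0.047$ |

*Proof of Proposition 1.* Take $f_1=JP$. Properties (1) and (3) of the proposition follow from the construction. By Table 2 and the tail estimate (2),
$$\int f(y)\le I+J(a^*+10^{-7})<-\frac1{25}.$$
Since $P_0^2\le P_0$, we also have $\int f_1(y)^2\le1.561^2(0.17+10^{-7})<0.65^2$ on each component. ∎

## 3. Passing to a simple factor

Assume that $G_{\rm geom}$ is infinite. Put $\pi=\pi_1(X)$ and $\bar\pi=\pi_1(\bar X)$, and let $V$ be the representation of $\pi$ given by $\mathcal F$. By (F1), $\mathfrak g=\operatorname{Lie}G_{\rm geom}\subset\operatorname{End}V$ is a nonzero semisimple Lie algebra. The group $\pi$ acts on it by conjugation.

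Choose a simple ideal $\mathfrak h\subset\mathfrak g$. Let $W$, $w$ and $G_W$ be as in §2, now over $\overline{\mathbb Q}_\ell$. Regard $W$ as a $\mathfrak g$-module through the projection onto $\mathfrak h$.

Let $s$ be the number of isomorphism classes of $\operatorname{Aut}\mathfrak h$-conjugates of $W$. It equals $3$ for $\mathfrak{so}_8$, equals $2$ for $E_6$ and for $\mathfrak{sl}_w$ with $w\ge3$, and equals $1$ otherwise. In all cases
$$s\le\operatorname{rank}\mathfrak h,\qquad s\le2\log_3w .$$

Let $\Sigma$ be the $\pi$-orbit of the isomorphism class of the $\mathfrak g$-module $W$. The stabiliser $\pi'$ of this class is open, because inner automorphisms of $\mathfrak g$ fix the class. So $\pi'$ defines a connected finite étale cover $Y\to X$.

Let $\mathbb F_{q^\kappa}$ be the field of constants of $Y$. We regard $Y$ as a geometrically connected variety over this field. Let $\delta$ be the degree of the connected cover $\bar Y\to\bar X$.

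**Lemma 3.** *We have $w\le r$, $\delta\le r-1$ and $\kappa\le2\log_3r$.*

*Proof.* Let $\Omega$ be the set of ideals that are $\pi$-conjugate to $\mathfrak h$. The natural map $\Sigma\to\Omega$ has fibres of size at most $s$. Therefore
$$\delta\le|\Sigma|\le|\Omega|\operatorname{rank}\mathfrak h\le\operatorname{rank}\mathfrak g\le r-1 .$$

The integer $\kappa$ is the number of $\bar\pi$-orbits on $\Sigma$. So $\kappa\le s\omega$, where $\omega$ is the number of $\bar\pi$-orbits on $\Omega$.

Let $V_0$ be an irreducible $\mathfrak g$-submodule of $V$. Since $V$ is $\bar\pi$-irreducible, it is a sum of $\bar\pi$-conjugates of $V_0$. Since $\mathfrak g$ acts faithfully on $V$, each of the $\omega$ orbits contains an ideal acting nontrivially on $V_0$. Now $V_0$ is a tensor product of irreducible representations of the simple ideals, so $w^\omega\le\dim V_0\le r$. Hence $w\le r$ and $\kappa\le2\omega\log_3w\le2\log_3r$. ∎

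Put $\mathcal E=\operatorname{End}W$. This algebra is the quotient of the enveloping algebra of $\mathfrak h$ by the annihilator of $W$. So $\pi'$ acts on $\mathcal E$ by algebra automorphisms preserving $\mathfrak h$. We obtain a continuous homomorphism
$$\tau:\pi'\to G_W .$$
Every algebraic representation $U$ of $G_W$ thus defines a lisse sheaf $\mathcal F_U$ on $Y$.

The Zariski closure of $\tau(\pi'\cap\bar\pi)$ contains $G_W^\circ$. Indeed, the closure of the image of $\pi'\cap\bar\pi$ in $\mathrm{GL}(V)$ contains $G_{\rm geom}^\circ$, which maps onto $G_W^\circ$.

**Lemma 4.**

1. *As a $\pi'$-module, $\mathcal E$ is a quotient of $\bigoplus_{i=0}^4\mathfrak h^{\otimes i}$.*
2. *For $j\geq1$, the direct image of $\mathcal F_{\mathcal E^{\otimes j}}$ under $\bar Y\to\bar X$ is a direct summand of $(\mathcal F\otimes\mathcal F^\vee)^{\otimes9j}$.*

*Proof.* (1) Consider the span in $\mathcal E$ of all products of at most $i$ elements of $\mathfrak h$. These spans form an increasing chain of $\mathfrak h$-submodules. The chain starts from the scalars, exhausts $\mathcal E$, and is stationary as soon as two consecutive terms agree. By Table 1, $\mathcal E$ has length at most $5$. So the term with $i=4$ is $\mathcal E$.

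(2) Let $\Sigma_0$ be the $\bar\pi$-orbit of $W$. Put
$$\mathcal A=\bigoplus_{W'\in\Sigma_0}\operatorname{End}W' .$$
This is the $\bar\pi$-module induced from $\mathcal E$. For a simple ideal $\mathfrak h'$, let $\mathcal A'$ be the sum of the factors on which $\mathfrak h'$ acts nontrivially. By Table 1 and the values of $s$, the $\mathfrak h'$-module $\mathcal A'$ has length at most $9$.

By the density theorem, the enveloping algebra of $\mathfrak h'$ maps onto $\mathcal A'$. The image of its augmentation ideal is an ideal of $\mathcal A'$ that is nonzero in every simple factor, so it is all of $\mathcal A'$. The chain argument now shows that products of between $1$ and $9$ elements of $\mathfrak h'$ span $\mathcal A'$. These products vanish in the other factors of $\mathcal A$.

Hence the $\bar\pi$-equivariant multiplication map $\bigoplus_{i=1}^9\mathfrak g^{\otimes i}\to\mathcal A$ is surjective. Its source embeds in $(\mathbf 1\oplus\mathfrak g)^{\otimes9}\subset(\operatorname{End}V)^{\otimes9}$. Since $G_{\rm geom}$ is reductive, $\mathcal A$ is a summand of $(\operatorname{End}V)^{\otimes9}$.

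Finally, the direct image in question is $\bigoplus_{W'\in\Sigma_0}(\operatorname{End}W')^{\otimes j}$, which is a summand of $\mathcal A^{\otimes j}$. ∎

Let $\xi\in Y(\mathbb F_{q^m})$ lie above $x\in X(\mathbb F_{q^m})$, and let $\alpha_1,\dots,\alpha_r$ be the eigenvalues of $\mathrm{Frob}_x$. Since $\mathfrak h\subset\operatorname{End}V$, Lemma 4(1) gives:

$(*)$ *Every eigenvalue of $\mathrm{Frob}_\xi$ on $\mathcal E$ is a product of at most four ratios $\alpha_i/\alpha_j$.*

In particular, $\mathcal F_{\mathcal E}$ is pure of weight $0$. By (F2), the algebraic number
$$t_\xi=\operatorname{Tr}(\mathrm{Frob}_\xi\mid\mathcal E)$$
is integral at all finite places not above $p$.

All conjugates of $t_\xi$ are real and nonnegative. To see this, identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$ in any way. By purity, $\tau(\mathrm{Frob}_\xi)$ has a lift $\gamma\in\mathrm{GL}(W)$ whose eigenvalues all have modulus $1$. Then $t_\xi=\operatorname{Tr}\gamma\cdot\operatorname{Tr}\gamma^{-1}=|\operatorname{Tr}\gamma|^2$.

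## 4. Proof of Theorem A

By Lemma 3 there is a multiple $m$ of $\kappa$ with $2\log_q^+H<m\le N_2$. Put $Q=q^m$, so that $\sqrt Q>H$. Let $f$ be the polynomial of Proposition 1.

**Proposition 5.** *The set $Y(\mathbb F_Q)$ is nonempty. For every isomorphism $\iota:\overline{\mathbb Q}_\ell\to\mathbb C$,*
$$\frac1{\#Y(\mathbb F_Q)}\sum_{\xi\in Y(\mathbb F_Q)}f(\iota t_\xi)\le-\frac1{50}.$$

*Proof.* Identify the two fields by $\iota$, and put $D=D(w)$. Let $\Pi$ be the set of isomorphism classes of irreducible $G_W$-constituents of $\mathcal E^{\otimes D}$. Since $\mathbf 1\subset\mathcal E$, it includes the constituents of all lower tensor powers. On $G_W$ we can therefore write
$$f([\mathcal E])=\sum_{U\in\Pi}a_U[U].$$
Put
$$\beta(U)=\sum_{0<i<2d}h^i_c(\bar Y,\mathcal F_U),\qquad\Theta=\sum_{U\in\Pi}|a_U|\,\beta(U).$$
The function $\beta$ is additive in $U$. Apply Proposition 1(3) to $f_0$. Apply Proposition 1(4), Parseval's identity and Cauchy–Schwarz to $f_1$. This gives
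$$\Theta\le4\beta(\mathcal E^{\otimes3})+0.65\Big(\sum_{U\in\Pi}\beta(U)^2\Big)^{1/2}.\tag{4}$$
We claim that
$$50\,\Theta+\beta(\mathbf 1)\le H.\tag{5}$$

*Case (a).* By (4), $\Theta\le5\beta(\mathcal E^{\otimes D})$. So the left side of (5) is at most $251\beta(\mathcal E^{\otimes D})$. By Lemma 4(2) and (F3),
$$\beta(\mathcal E^{\otimes D})\le A_n^{18D-1}C^{18D}.$$
Since $A_n\ge251$ and $D\le D(r)$, this proves (5).

*Case (b).* The direct image of $\mathcal F_U$ on $\bar X$ has rank $\delta\dim U$. It comes from a representation of $G_{\rm geom}$, induced from the stabiliser of the class of $W$. Hence $\beta(U)\le\delta B\dim U$.

The sum $\sum_{U\in\Pi}(\dim U)^2$ is the dimension of the space of matrix coefficients of $\mathcal E^{\otimes D}$ on $K$. These coefficients are polynomials of bidegree $(D,D)$ in the $w^2$ matrix entries and their complex conjugates. So the sum is at most $S(w)^2$. Moreover, since $D\ge40$ and $w\ge2$,
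$$S(w)\ge\binom{w^2+39}{40}\ge w^6\,\frac{43!}{6!\,40!}>100\,w^6 .$$
Thus (4) gives $\Theta\le0.69\,S(w)\,\delta B$. By Lemma 3,
$$50\,\Theta+\beta(\mathbf 1)\le(34.5\,S(w)+1)\,\delta B\le H .$$
This proves (5) in both cases.

The trace formula, (F1) and (5) now give
$$\#Y(\mathbb F_Q)\ge\big(\sqrt Q-\beta(\mathbf 1)\big)Q^{d-1/2}>50\,\Theta\,Q^{d-1/2}.\tag{6}$$
In particular $Y(\mathbb F_Q)$ is nonempty.

Split $\sum a_U[U]$ according to whether $G_W^\circ$ acts trivially on $U$. The terms where it does add up to a function that is constant on each component of $G_W$. Its value there is the mean of $f(y)$ on the corresponding component of $K$, which is at most $-1/25$.

Every other $U$ has neither invariants nor coinvariants under $G_W^\circ$. So $H^0_c$ and $H^{2d}_c$ of $\mathcal F_U$ vanish, and
$$\Big|\sum_{\xi\in Y(\mathbb F_Q)}\operatorname{Tr}(\mathrm{Frob}_\xi\mid U)\Big|\le\beta(U)\,Q^{d-1/2}.$$
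Therefore
$$\sum_\xi f(\iota t_\xi)\le-\frac{\#Y(\mathbb F_Q)}{25}+\Theta\,Q^{d-1/2}.$$
By (6), the right side is at most $-\#Y(\mathbb F_Q)/50$. ∎

*Proof of Theorem A.* Let $E_0$ be the number field generated by the finitely many $t_\xi$, and let $n_0$ be its degree. Every embedding $\sigma:E_0\to\mathbb C$ extends to some $\iota$, and $f$ does not depend on $\iota$. Averaging Proposition 5 over $\sigma$, we find a point $\xi$ with
$$\frac1{n_0}\sum_\sigma f(\sigma t_\xi)\le-\frac1{50}.$$

Since $f(0)=0$, we have $t_\xi\ne0$. So all the $\sigma t_\xi$ are positive. Since $f\ge\log$,
$$0<\mathrm N_{E_0/\mathbb Q}(t_\xi)\le\exp(-n_0/50).$$
This norm lies in $\mathbb Z[1/p]$. By the product formula its $p$-adic absolute value is at least $\exp(n_0/50)$. Hence
$$|t_\xi|_p\ge\exp(1/50)\tag{7}$$
for some embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_p$.

Let $x\in X(\mathbb F_Q)$ be the image of $\xi$. By $(*)$ and the ultrametric inequality, two eigenvalues of $\mathrm{Frob}_x$ satisfy $|\alpha_i/\alpha_j|_p\ge\exp(1/200)$. So one of $|\alpha_i|_p$ and $|\alpha_j^{-1}|_p$ is at least $\exp(1/400)$.

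In the first case we are done. In the second, purity shows that $\alpha_j^{-1}$ is a Galois conjugate of $\alpha_j$, namely its complex conjugate. Changing the embedding finishes the proof. ∎

## 5. Proofs of Theorems B and C

**Lemma 6.** *Let $\alpha_1,\dots,\alpha_r\in\overline{\mathbb Q}_p^\times$ and $\varrho=\max_i|\alpha_i|_p$. Let $\mu$ be the number of indices attaining this maximum. For every $k_0\ge1$ there is an integer $k$ with $k_0\le k\le k_0+r-1$ and*
$$\Big|\sum_i\alpha_i^k\Big|_p\ge|\mu|_p\,\varrho^k .$$

*Proof.* By scaling we may assume $\varrho=1$. Let $\mathcal O$ be the valuation ring of $\overline{\mathbb Q}_p$. Put
$$\Phi_1=\prod_{|\alpha_i|_p=1}(T-\alpha_i),\qquad\Phi_0=\prod_{|\alpha_i|_p<1}(T-\alpha_i).$$
In the finite free $\mathcal O$-algebra $\mathcal O[T]/(\Phi_1)$, the element $T^{k_0}\Phi_0$ has norm $\prod_{|\alpha_i|_p=1}\alpha_i^{k_0}\Phi_0(\alpha_i)$. This norm is a unit. So the element has an inverse, represented by some $\Psi\in\mathcal O[T]$ of degree $<\mu$.

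Write $\Phi_0\Psi=\sum_{j=0}^{r-1}s_jT^j$, with $s_j\in\mathcal O$. The polynomial $T^{k_0}\Phi_0\Psi$ equals $1$ at the roots of $\Phi_1$ and $0$ at the roots of $\Phi_0$. Therefore
$$\mu=\sum_{j=0}^{r-1}s_j\sum_i\alpha_i^{k_0+j}.$$
The ultrametric inequality gives the result. ∎

*Proof of Theorem B.* By Katz's criterion, (1) and (2) are equivalent and imply (3) and (4).

Suppose that (1) fails, and take $m$, $x$, $\alpha$ and the embedding from Theorem A. Then $\alpha$ is not a root of unity, so (4) fails.

Apply Lemma 6 to the eigenvalues of $\mathrm{Frob}_x$, for which $\varrho\ge\exp(1/400)$. If $p>r$, then $|\mu|_p=1$, and we take $k_0=1$. Otherwise $|\mu|_p\ge1/r$, and we take $k_0=1+\lfloor400\log r\rfloor$.

In both cases we obtain $k$ with $km\le N_1$ and $|\operatorname{Tr}(\mathrm{Frob}_x^k)|_p>1$. This number is the Frobenius trace at $x$ regarded as a point of $X(\mathbb F_{q^{km}})$. So (3) fails at a place above $p$. ∎

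*Proof of Theorem C.* Fix a nontrivial additive character $\psi$ of $\mathbb F_p$ and a square root of $p$. Let $\mathcal F_0$ be the Airy sheaf on $\mathbb A^1$ whose trace at $t\in\mathbb F_Q$ is
$$-Q^{-1/2}\sum_{z\in\mathbb F_Q}\psi\big(\operatorname{Tr}_{\mathbb F_Q/\mathbb F_p}(z^3+tz)\big).$$
It is lisse of rank $2$ and pure of weight $0$. Both of its breaks at $\infty$ equal $3/2$, and its geometric monodromy group is $\mathrm{SL}_2$ for $p\ge11$ [Ka1].

Over $\mathbb F_{p^2}$, its eigenvalues at $t=0$ are the two cubic Gauss sums divided by $-p$. Since $3\mid p+1$, these Gauss sums equal $\pm p$, by Stickelberger's evaluation. So the eigenvalues at $0$ are roots of unity over every finite field of characteristic $p$. As $\det\mathcal F_0$ is geometrically trivial, it follows that it has finite order.

Let
$$h(t)=t\prod_{m=1}^N(t^{q^m}-t),\qquad\mathcal F=h^*\mathcal F_0 .$$
The geometric monodromy group of $\mathcal F$ has finite index in $\mathrm{SL}_2$, so it is $\mathrm{SL}_2$. The map $h$ sends $\mathbb F_{q^m}$ to $0$ for all $m\le N$. This proves the assertion about eigenvalues.

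The degree $\deg h=1+q+\dots+q^N$ is prime to $p$ and at most $2q^N$. So both breaks of $\mathcal F$ at $\infty$ equal $\frac32\deg h\le3q^N$. Finally $b_1=0$, and $c_u(\mathcal F)=\max(2,\,3\deg h-2)\le6q^N$. ∎

## 6. Complements on the trace test

In applications one often knows that the monodromy is either finite or a specific classical group in its standard representation. In that situation the trace test is also logarithmic.

**Corollary 7.** *Suppose that $\operatorname{Lie}G_{\rm geom}$ is simple and that $V$ is a nontrivial representation of it of the smallest dimension. Then there are $m\le N_2$ and $x\in X(\mathbb F_{q^m})$ such that the trace of $\mathrm{Frob}_x$ is not an algebraic integer.*

*Proof.* Take $W=V$ in §3. Then $Y=X$, and $t_x=\operatorname{Tr}(\mathrm{Frob}_x)\operatorname{Tr}(\mathrm{Frob}_x^{-1})$ is the product of the trace and one of its Galois conjugates. Now apply (7). ∎

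Theorem B also holds, with the same bounds, for direct sums of geometrically irreducible weight $0$ sheaves whose determinants have finite order. One applies Theorem A to a summand with infinite geometric monodromy, and Lemma 6 to the whole sum.

In this larger class the factor $r$ in $N_1$ is necessary. The sheaf $\mathcal F_0\otimes\bigoplus_{\zeta^k=1}\zeta^{\deg}$ has rank $r=2k$, admits $B=3/2$, and has infinite monodromy. Its traces over $\mathbb F_{q^m}$ vanish unless $k\mid m$. So the trace test needs degree at least $r/2$, while our bound is $O(r\log r)$. I do not know whether the factor $r$ is needed for geometrically irreducible sheaves.
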